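\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\vn}{{\mathbf{n}}}
\newcommand{\vw}{{\mathbf{w}}}
\newcommand{\vs}{{\mathbf{s}}}
\newcommand{\vX}{{\mathbf{X}}}

\begin{document}

\title{Near-Optimal Multiply Constant-Weight Codes with Bounded List Size for All Sublinear Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Johnson type bound for multiply constant-weight codes (MCWCs) is
known to be asymptotically tight when the weights are fixed. For large
weights and distance $2s+2$, the classical construction of Graham and
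Sloane misses the Johnson bound by a factor of $s!$. We remove this
factor for every $s$, at the price of a list size that is independent of
the length and the weights. More precisely, we construct MCWCs in which a
codeword that loses $s$ ones can be recovered up to $\lambda$ candidates,
and whose size is at least $(1-O(\lambda^{-1/(s+4)}))(1-p)^s$ times the
Johnson type bound, where $p$ is the largest relative weight of a part.
Hence, for generalized packing designs whose strength is $s$ less than
the block size, this bound is asymptotically tight at all sublinear block
sizes whenever the index tends to infinity, however slowly. For fixed
$\lambda$, the codes can be constructed in deterministic polynomial time.
\end{abstract}

\begin{IEEEkeywords}
multiply constant-weight codes, generalized packing designs, Johnson
bound, Graham--Sloane bound, list decoding, asymmetric errors.
\end{IEEEkeywords}

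\section{Introduction}

In a multiply constant-weight code (MCWC), the coordinates are divided
into $m$ parts and all codewords have a prescribed weight on each part.
These codes arose in the design of physically unclonable functions
\cite{Cheeetal}, and the case $m=1$ is that of {\em constant-weight
codes}. Their standard upper bound comes from the counting argument of
Johnson \cite{Johnson}. A basic problem is to find the parameters for
which this bound gives the true asymptotic size.

For fixed weights the problem is solved. R\"odl \cite{Rodl} proved the
conjecture of Erd\H{o}s and Hanani \cite{EH} that the bound is
asymptotically tight for $m=1$, and Keevash \cite{Keevash} showed that it
is met exactly at all large admissible lengths. Chee, Kiah, Zhang and
Zhang \cite{CKZZ} extended R\"odl's theorem to MCWCs. Further bounds for
MCWCs appear in \cite{WWSG}, and analogues for nonbinary and cyclic codes
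in \cite{LS,Chee2026}. The asymptotic theorems rest on matchings in
hypergraphs with bounded edges. These edges grow with the weight, so the
theorems give no information at weights such as $\sqrt n$ or $n/\log n$,
where $n$ is the length.

At such weights one turns to algebra. For fixed distance $2s+2$, Graham
and Sloane \cite{GS} constructed constant-weight codes that contain a
fraction $(1-o(1))/n^s$ of all words of weight $w$. When $w=o(n)$, the
Johnson bound allows a fraction $(1+o(1))s!/n^s$. The two agree for
$s=1$. If $n$ is a power of four, translates of the Preparata and
Goethals codes \cite{BLW} gain a factor of two for $s=2$ and a factor of
four for $s=3$. For larger $s$, we know of no construction that improves
the constant of \cite{GS} throughout the range $w=o(n)$.

The same gap occurs in list decoding. A constant-weight code has distance
at least $2s+2$ exactly when every codeword can be recovered after $s$ of
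its ones are changed to zeros. If the decoder may return $\lambda$
candidates, the code becomes a packing design of index $\lambda$, and for
$m$ parts a {\em generalized packing design} in the sense of Bailey and
Burgess \cite{BB}. Both the Johnson bound and the Graham--Sloane bound
are then multiplied by $\lambda$. Random selection followed by deletion
closes the gap when $\lambda/\log w\to\infty$. For $\lambda$ independent
of $w$, the natural tools are $B_s[\lambda]$ sets in abelian groups. When
$s=2$, the sets of Cilleruelo, Ruzsa and Vinuesa \cite{CRV} give the
optimal constant as $\lambda\to\infty$, at suitable lengths. For general
$s$, the sets in \cite{JTT} give the Graham--Sloane constant again.

We close the gap for every $s$ when $\lambda$ is a large constant. Our
results are the following:
\begin{enumerate}
\item[(i)] the Johnson type bound for MCWCs with list size $\lambda$ is
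attained within a factor $1-\varepsilon$ whenever $\lambda\ge\lambda_0$
and all relative weights are at most $p_0$, where $\lambda_0$ and $p_0>0$
do not depend on the length or the weights;
\item[(ii)] at every weight, linear weights included, the
Graham--Sloane bound for list size $\lambda$ is improved by a factor
tending to $s!$ as $\lambda\to\infty$, and the same holds for Varshamov's
bound for the asymmetric channel;
\item[(iii)] for fixed $\lambda$, the codes in (i) can be constructed,
encoded and list decoded in deterministic polynomial time.
\end{enumerate}
We do not settle the case $\lambda=1$. At linear weights, our lower bound
remains a constant factor away from the Johnson type bound.

Section~\ref{pre} fixes notation and quotes two algebraic facts.
Section~\ref{asy} states the asymptotic theorem and derives it from a
selection theorem that applies to any family of sets. The selection
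theorem is proved in Section~\ref{con}. Section~\ref{fur} treats
efficient construction, the asymmetric channel and nonbinary codes.

\section{Preliminaries}\label{pre}

We write $I_n=\{1,\ldots,n\}$. Let $X$ be a set of $N$ {\em points},
partitioned into $X_1,\ldots,X_m$ with $|X_i|=n_i$, and put
$\vX=(X_1,\ldots,X_m)$ and $\vn=(n_1,\ldots,n_m)$. A binary word indexed
by $X$ is identified with its support. The {\em shape} of $U\subseteq X$
is the tuple $(|U\cap X_1|,\ldots,|U\cap X_m|)$, and tuples are compared
componentwise. For $\vw=(w_1,\ldots,w_m)\le\vn$, let $\binom{\vX}{\vw}$
be the family of all sets of shape $\vw$, and let $W=w_1+\cdots+w_m$.

A {\em $t$-$(\vn,\vw,\lambda)$ generalized packing} is a family
$\C\subseteq\binom{\vX}{\vw}$ such that no $t$-subset of $X$ lies in more
than $\lambda$ members of $\C$. Repeated members are not allowed. The
largest size of such a family is denoted by $D_\lambda(\vn,\vw,t)$, or by
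$D_\lambda(n,w,t)$ if $m=1$.

We always take $t=W-s$ with $1\le s\le W$. A generalized packing is then
an MCWC in which a word obtained by deleting $s$ points from a codeword
is consistent with at most $\lambda$ codewords. We call $\lambda$ the
{\em list size}. For $\lambda=1$, this is an MCWC of distance at least
$2s+2$.

The letter $\vs=(s_1,\ldots,s_m)$ always denotes a tuple of nonnegative
integers with sum $s$. Define
\[
V(\vs)=\prod_{i\in I_m}\frac{n_i^{s_i}}{s_i!},\qquad
V=\max_{\vs\le\vw}V(\vs),\qquad
\Delta=\max_{\vs\le\vw}\prod_{i\in I_m}\binom{n_i-w_i+s_i}{s_i},
\]
and let $p=\max_{i\in I_m}w_i/n_i$. Comparing these products factor by
factor gives
\begin{equation}\label{VD}
(1-p)^sV\le\Delta\le V\le N^s.
\end{equation}
The Johnson type bound takes the following form
(cf.\ \cite{Johnson,BB,CKZZ}).

\begin{proposition}\label{johnson}
$\displaystyle D_\lambda(\vn,\vw,W-s)\le
\frac{\lambda}{\Delta}\prod_{i\in I_m}\binom{n_i}{w_i}$.
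\end{proposition}

\begin{proof}
Let $\C$ be a generalized packing and let $\vs\le\vw$. Counting the
subsets of shape $\vw-\vs$ of the codewords gives
$|\C|\prod_i\binom{w_i}{s_i}\le\lambda\prod_i\binom{n_i}{w_i-s_i}$. Now
use the identity
$\binom{n_i}{w_i-s_i}\binom{n_i-w_i+s_i}{s_i}=\binom{n_i}{w_i}\binom{w_i}{s_i}$.
\end{proof}

If $\lambda\ge\Delta$, then $\binom{\vX}{\vw}$ is itself a generalized
packing. So only $\lambda\le\Delta$ is of interest.

Our proofs use two known results. The first is the evaluation of the
Moore determinant, and the second is a consequence of the Lang--Weil
bound.

\begin{lemma}[{\cite[Lemma 3.51]{LN}}]\label{moore}
Let $q$ be a power of two. If $a_1,\ldots,a_d\in\FF_q$ are linearly
independent over $\FF_2$, then the matrix
$\bigl(a_i^{2^{j-1}}\bigr)_{i,j\in I_d}$ is nonsingular.
\end{lemma}

\begin{lemma}[{Bukh \cite[Lemma 5]{Bukh}}]\label{bukh}
For all $s$ and $d$ there is a constant $C_0$ with the following
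property. For any prime power $q$ and any $s$ polynomials over $\FF_q$ in
$s$ variables and of degree at most $d$, the number of common zeros in
$\FF_q^s$ is either at most $C_0$ or at least $q-C_0\sqrt q$.
\end{lemma}

\section{Asymptotic Sizes of $D_\lambda(\vn,\vw,t)$}\label{asy}

We first recall the bound to be improved.

\begin{proposition}[Graham and Sloane \cite{GS}]\label{gs}
Let $q\ge n$ be a prime power. The words of length $n$ and weight $w$ can
be partitioned into $q^s$ codes of distance at least $2s+2$.
\end{proposition}

The union of the $\lambda$ largest of these codes shows that, for fixed
$s$ and $\lambda$,
\begin{equation}\label{gsl}
D_\lambda(n,w,w-s)\ge(1-o(1))\frac{\lambda}{n^s}\binom nw
\qquad(n\to\infty).
\end{equation}

\subsection{Asymptotic theorem}

As in \cite{CKZZ}, the parts are assumed to have comparable lengths. The
weights are arbitrary.

\begin{theorem}\label{main}
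For every $s\ge1$ and $0<\gamma\le1$ there is a constant $C$ such that
the following holds. Suppose that $n_i\ge\gamma N$ for all $i\in I_m$,
that $\vw\le\vn$ and $W\ge s$, and that $1\le\lambda\le\Delta$. Then
\[
D_\lambda(\vn,\vw,W-s)\ge\bigl(1-C\lambda^{-1/(s+4)}\bigr)
\frac{\lambda}{V}\prod_{i\in I_m}\binom{n_i}{w_i}.
\]
\end{theorem}

Together with \eqref{VD} and Proposition~\ref{johnson}, this gives the
following estimate.

\begin{corollary}\label{tight}
Under the hypotheses of Theorem~\ref{main},
\[
\bigl(1-C\lambda^{-1/(s+4)}\bigr)(1-p)^s\le
\frac{D_\lambda(\vn,\vw,W-s)}
{\frac{\lambda}{\Delta}\prod_{i\in I_m}\binom{n_i}{w_i}}\le1.
\]
In particular, for fixed $s$ and $\gamma$, the Johnson type bound is
asymptotically tight whenever $p\to0$ and $\lambda\to\infty$, with no
condition on the two rates.
\end{corollary}

Suppose that all $m$ parts have length $n$ and weight $w$, and write
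$s=am+r$ with $0\le r<m$. The maximum defining $V$ is attained when the
$s_i$ differ by at most one, so $V=n^s/\bigl(a!^{\,m-r}(a+1)!^{\,r}\bigr)$.
For $m=1$ we obtain the following improvement of \eqref{gsl}.

\begin{corollary}\label{cwc}
There is a constant $C=C(s)$ such that, for all $s\le w\le n$ and
$1\le\lambda\le\binom{n-w+s}{s}$,
\[
D_\lambda(n,w,w-s)\ge\bigl(1-C\lambda^{-1/(s+4)}\bigr)\,
s!\,\frac{\lambda}{n^s}\binom nw .
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{main}}

Call $U$ an {\em $\vs$-extension} of $Y$ if $Y\subseteq U\subseteq X$ and
$U\setminus Y$ has shape $\vs$. Any set $Y$ has at most $V(\vs)$ such
extensions, so a random family of density $\rho$ contains at most
$\rho V(\vs)$ of them on average. The next theorem nearly achieves this
bound for all $Y$ at once, even when $\rho V(\vs)$ is only a large
constant.

\begin{theorem}[Selection theorem]\label{select}
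For every $s\ge1$ and $0<\gamma\le1$ there is a constant $C_1$ such that
the following holds. Suppose that $n_i\ge\gamma N$ for all $i\in I_m$.
Let $0<\rho\le1$ and put $\varepsilon=C_1(\rho N^s)^{-1/(s+4)}$. Then
every family $\CU$ of subsets of $X$ has a subfamily $\C$ such that
\begin{enumerate}
\item[(i)] $|\C|\ge(1-\varepsilon)\rho|\CU|$;
\item[(ii)] for all $Y\subseteq X$ and all $\vs$, at most
$(1+\varepsilon)\rho V(\vs)$ members of $\C$ are $\vs$-extensions of $Y$;
\item[(iii)] for all $Y\subseteq X$, at most $\varepsilon\rho N^s$
members $U$ of $\C$ satisfy $Y\subseteq U$ and $|U\setminus Y|<s$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{select} in Section~\ref{con}. To deduce
Theorem~\ref{main}, let $C=4C_1$ and $\eta=2C_1\lambda^{-1/(s+4)}$. We
may assume that $\eta\le1$, since otherwise the claimed bound is
negative. Apply Theorem~\ref{select} with
\[
\CU=\binom{\vX}{\vw},\qquad\rho=\frac{\lambda}{(1+\eta)V}.
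\]
By \eqref{VD}, we have $\rho\le1$ and $\rho N^s\ge\lambda/2$. Hence
$\varepsilon\le\eta$. A $(W-s)$-set $Y$ that lies in a member of $\C$ has
shape $\vw-\vs$ for some $\vs\le\vw$, and every member of $\C$ containing
$Y$ is an $\vs$-extension of it. By (ii), there are at most
$(1+\eta)\rho V=\lambda$ such members. So $\C$ is a generalized packing.
By (i),
\[
|\C|\ge\frac{1-\eta}{1+\eta}\cdot\frac{\lambda}{V}|\CU|
\ge(1-2\eta)\frac{\lambda}{V}|\CU|,
\]
which is the required bound.

\section{An Algebraic Construction}\label{con}

We cut $X$ into cells and attach to each cell a truncated product of
linear factors, one factor for each point of the word in that cell. The
parity checks are a random linear function of these products. Adding one
point to a cell changes its product by an additive function of the point.
So $s$ lost points in $s$ given distinct cells satisfy a linear system
over $\FF_2$, and the number of solutions is bounded in terms of the
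contents of those cells alone. Deleting $s$ points from a codeword leaves
almost all cells untouched. One condition on the codeword therefore
controls almost all of these systems, for all its damaged versions at
once. For the few remaining systems, any constant bound is enough.

Several ingredients are borrowed. Truncated products, in the form of
elementary symmetric functions, are the checks of Graham and Sloane
\cite{GS}. Checks that combine the syndromes of separate blocks
nonlinearly occur in the description of the Preparata codes in
\cite{BLW}. We use Frobenius powers as in Gabidulin codes
\cite{Gabidulin}, and Lemma~\ref{fibre} follows the random algebraic
method of Bukh \cite{Bukh}.

\subsection{The check map}

Let $q$ be a power of two and let $\FF=\FF_q$. Put
\[
K=s(s+4),\qquad \nu=sK .
\]
Let $R$ be the quotient of $\FF[\xi_1,\ldots,\xi_\nu]$ by the ideal
generated by all monomials of degree $s+1$. For $a\in\FF$, define
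\[
\ell(a)=a\xi_1+a^2\xi_2+a^4\xi_3+\cdots+a^{2^{\nu-1}}\xi_\nu .
\]
Since $\FF$ has characteristic two, $\ell(a+a')=\ell(a)+\ell(a')$.

Let $\Gamma$ be a finite set, whose elements are called {\em cells}, and
regard $R^\Gamma$ as a ring under componentwise operations. A {\em state}
is an element of $R^\Gamma$ all of whose components have constant term
$1$. The states form a group under multiplication. For
$J=(j_1,\ldots,j_s)\in\Gamma^s$ and $z=(z_1,\ldots,z_s)\in\FF^s$, let
$E_J(z)$ be the state with components
\[
E_J(z)_j=\prod_{r\in I_s:\ j_r=j}\bigl(1+\ell(z_r)\bigr),
\qquad j\in\Gamma .
\]

Choose an $\FF$-linear map $\Phi:R^\Gamma\to\FF^s$ uniformly at random.
For a state $P$ and $J\in\Gamma^s$, define
\[
F_{P,J}:\FF^s\to\FF^s,\qquad F_{P,J}(z)=\Phi\bigl(P\,E_J(z)\bigr).
\]
Multiplication by $P$ is an invertible $\FF$-linear map on $R^\Gamma$.
This gives the only property of $\Phi$ that we need:
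\begin{quote}
$(*)$ If $P$ is a fixed state and $v_1,\ldots,v_k\in R^\Gamma$ are
linearly independent over $\FF$, then $\Phi(Pv_1),\ldots,\Phi(Pv_k)$ are
independent and uniformly distributed on $\FF^s$.
\end{quote}

Each coordinate of $F_{P,J}$ is a polynomial in $z$ of degree at most
$s2^{\nu-1}$. Let $C_0\ge1$ be the constant of Lemma~\ref{bukh} for this
degree, and let $q_0=\max\{4C_0^2,\,2^{s\nu+2}\}$. Both $C_0$ and $q_0$
depend on $s$ only. In particular, they do not depend on $\Gamma$.

\subsection{Solutions of the check equations}

We first show that the check equations rarely have more than $C_0$
solutions, whether or not the cells in $J$ are distinct.

\begin{lemma}\label{span}
Let $J\in\Gamma^s$ and $z^{(1)},\ldots,z^{(k)}\in\FF^s$, where
$0\le k<K$. There are at most $2^{s\nu}$ vectors $z\in\FF^s$ such that
$E_J(z)$ lies in the $\FF$-span of $E_J(z^{(1)}),\ldots,E_J(z^{(k)})$.
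\end{lemma}

\begin{proof}
The components of every $E_J(z)$ have degree at most $s$. So truncation
does not affect linear relations among them, and we may work in the
polynomial ring.

Let $B\subseteq\FF$ be the $\FF_2$-span of all entries of
$z^{(1)},\ldots,z^{(k)}$, and let $a_1,\ldots,a_d$ be a basis of $B$.
Then $d\le sk<\nu$. Suppose that $z$ has an entry $z_r\notin B$. By
Lemma~\ref{moore}, the linear forms
$\ell(a_1),\ldots,\ell(a_d),\ell(z_r)$ are linearly independent over
$\FF$. After a linear change of variables, they are
$\xi_1,\ldots,\xi_d,\xi_{d+1}$. As $\ell$ is additive, all components of
$E_J(z^{(1)}),\ldots,E_J(z^{(k)})$ then lie in
$\FF[\xi_1,\ldots,\xi_d]$. On the other hand, $E_J(z)_{j_r}$ is a nonzero
multiple of $1+\xi_{d+1}$, so it has positive degree in $\xi_{d+1}$.
Hence $E_J(z)$ is not in the span.

Every $z$ counted by the lemma therefore belongs to $B^s$, and
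$|B^s|\le2^{s\nu}$.
\end{proof}

\begin{lemma}\label{fibre}
Let $q\ge q_0$. For every state $P$, every $J\in\Gamma^s$ and every
$y\in\FF^s$,
\[
\Pr\bigl[\,|F_{P,J}^{-1}(y)|>C_0\,\bigr]\le(4/q)^K .
\]
\end{lemma}

\begin{proof}
Call $(z^{(1)},\ldots,z^{(K)})\in(\FF^s)^K$ {\em free} if
$E_J(z^{(1)}),\ldots,E_J(z^{(K)})$ are linearly independent. By $(*)$, a
given free tuple has all its terms in $F_{P,J}^{-1}(y)$ with probability
$q^{-sK}$. There are at most $q^{sK}$ free tuples, so the expected number
of free tuples in this fibre is at most one.

Suppose that the fibre has more than $C_0$ elements. By
Lemma~\ref{bukh}, it has at least $q-C_0\sqrt q\ge q/2$ elements. Choose
$z^{(1)},\ldots,z^{(K)}$ from it in turn. By Lemma~\ref{span}, at each
step at least $q/2-2^{s\nu}\ge q/4$ choices preserve linear independence.
So the fibre contains at least $(q/4)^K$ free tuples, and the result
follows from Markov's inequality.
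\end{proof}

Now suppose that the entries of $J$ are distinct. Then $E_J(z)-1$ has
component $\ell(z_r)$ at $j_r$ for each $r\in I_s$, and all its other
components are zero. We have
\begin{equation}\label{affine}
F_{P,J}(z)=\Phi(P)+L_{P,J}(z),\qquad\text{where }
L_{P,J}(z)=\Phi\bigl(P\,(E_J(z)-1)\bigr).
\end{equation}
Fix an additive subgroup $H$ of $\FF^s$, and put
$Z_{P,J}=|L_{P,J}^{-1}(H)|$.

\begin{lemma}\label{linear}
Let $P$ be a state and let $J\in\Gamma^s$ have distinct entries.
\begin{enumerate}
\item[(i)] The preimage under $F_{P,J}$ of any coset of $H$ has at most
$Z_{P,J}$ elements.
\item[(ii)] If a state $P'$ agrees with $P$ on the cells in $J$, then
$Z_{P',J}=Z_{P,J}$.
\item[(iii)] $\EE\bigl[(Z_{P,J}-|H|)^2\bigr]\le2|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $L_{P,J}$ is additive. By \eqref{affine}, the preimage in (i) is
either empty or a coset of $L_{P,J}^{-1}(H)$. Part (ii) holds because
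$E_J(z)-1$ vanishes on the cells outside $J$.

For (iii), let $z$ and $z'$ be distinct nonzero vectors. We claim that
$E_J(z)-1$ and $E_J(z')-1$ are linearly independent. If not, there is
$c\in\FF$ with $\ell(z'_r)=c\,\ell(z_r)$ for all $r$. Take $r$ with
$z_r\ne0$. The coefficients of $\xi_1$ and $\xi_2$ give $z'_r=cz_r$ and
$(z'_r)^2=cz_r^2$, so $c^2=c$. Then $z'=0$ or $z'=z$, a contradiction.

By $(*)$, the $q^s-1$ events $L_{P,J}(z)\in H$ with $z\ne0$ are pairwise
independent, and each has probability $|H|/q^s$. Also $L_{P,J}(0)=0\in H$.
Hence $Z_{P,J}$ has mean $|H|+1-|H|/q^s$ and variance at most $|H|$. It
follows that $\EE[(Z_{P,J}-|H|)^2]\le|H|+1\le2|H|$.
\end{proof}

\subsection{Proof of Theorem~\ref{select}}

In this proof, the constants implied by $O(\cdot)$ depend only on $s$ and
$\gamma$. The hypothesis on $\vn$ gives
\begin{equation}\label{Vlow}
m\le1/\gamma\qquad\text{and}\qquad
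V(\vs)\ge(\gamma N)^s/s!\quad\text{for all }\vs .
\end{equation}
Put $\mu=(\rho N^s)^{1/(s+4)}$, so that $\varepsilon=C_1/\mu$. If
$\mu\le C_1$, the empty family satisfies (i)--(iii). By taking $C_1$
large, we may therefore assume that $\mu$ exceeds any given constant
depending on $s$ and $\gamma$. It then suffices to prove (i)--(iii) with
$O(1/\mu)$ in place of $\varepsilon$. The proof has three steps.

\vspace{0.2cm} Step 1: Parameters. \vspace{0.1cm}

Let $q$ be the power of two with $N/\mu\le q<2N/\mu$. Since $\rho\le1$,
we have $\mu\le N^{s/(s+4)}$, and so
\begin{equation}\label{qlarge}
q\ge N^{4/(s+4)},\qquad q^K\ge N^{4s},\qquad \rho q^s\ge\mu^4 .
\end{equation}
As $N\ge\mu$ is large, $q\ge q_0$.

Partition each $X_i$ into $g_i=\lceil n_i/q\rceil$ sets of at most $q$
points. These sets are the cells, and $\Gamma$ is the set of all of them,
in a fixed linear order. Since $n_i/q\ge\gamma\mu/2$, we have
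\begin{equation}\label{cells}
g_i\le\Bigl(1+\frac{2}{\gamma\mu}\Bigr)\frac{n_i}{q},\qquad
|\Gamma|\le\mu+m\le2\mu,\qquad |\Gamma|\,q\le4N .
\end{equation}
Let $\CJ(\vs)$ be the set of strictly increasing tuples $J\in\Gamma^s$
that have exactly $s_i$ entries contained in $X_i$ for each $i$. Then
\begin{equation}\label{Jsize}
|\CJ(\vs)|=\prod_{i\in I_m}\binom{g_i}{s_i}
\le\bigl(1+O(1/\mu)\bigr)\frac{V(\vs)}{q^s}.
\end{equation}

Give each point $x$ a {\em label} $a_x\in\FF$, so that points in the same
cell have different labels. The state $P(U)$ of a set $U\subseteq X$ is
defined by
\[
P(U)_j=\prod_{x\in U\cap j}\bigl(1+\ell(a_x)\bigr),\qquad j\in\Gamma .
\]

Let $H$ be an additive subgroup of $\FF^s$ with $\mu^3\le|H|<2\mu^3$. It
exists because $q^s\ge\mu^4\ge2\mu^3$. Let
$h=\lfloor\rho q^s/|H|\rfloor$, and let $S$ be a union of $h$ distinct
cosets of $H$. By \eqref{qlarge},
\begin{equation}\label{Ssize}
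(1-2/\mu)\rho q^s\le|S|=h|H|\le\rho q^s .
\end{equation}

\vspace{0.2cm} Step 2: The code and its size. \vspace{0.1cm}

Given $\Phi$, call a state $P$ {\em tame} if
$|F_{P,J}^{-1}(y)|\le C_0$ for all $J\in\Gamma^s$ and $y\in\FF^s$. Call
$P$ {\em good} if
\begin{enumerate}
\item[(G1)] $P\,E_J(z)^{-1}$ is tame for all $J\in\Gamma^s$ and
$z\in\FF^s$;
\item[(G2)] $\sum_{J\in\CJ(\vs)}Z_{P,J}\le(1+1/\mu)\,|H|\,|\CJ(\vs)|$ for
all $\vs$.
\end{enumerate}

Fix a state $P$. Condition (G1) concerns at most $(|\Gamma|q)^s$ states,
none of which depends on $\Phi$, and $(|\Gamma|q)^s$ fibres for each of
them. By Lemma~\ref{fibre}, \eqref{qlarge} and \eqref{cells}, it fails
with probability at most
\[
(4N)^{2s}(4/q)^K\le4^{2s+K}N^{-2s}=O(1/\mu).
\]
For (G2), fix $\vs$ with $\CJ(\vs)\ne\emptyset$, and let $\bar Z$ be the
average of $Z_{P,J}$ over $J\in\CJ(\vs)$. By Lemma~\ref{linear}(iii) and
convexity, $\EE[(\bar Z-|H|)^2]\le2|H|$. Hence
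\[
\Pr\bigl[\bar Z>(1+1/\mu)|H|\bigr]\le\frac{2|H|}{(|H|/\mu)^2}\le\frac2\mu .
\]
There are at most $m^s=O(1)$ tuples $\vs$. So $P$ is good with
probability $1-O(1/\mu)$.

Choose $b\in\FF^s$ uniformly and independently of $\Phi$, and define
\begin{equation}\label{code}
\C=\bigl\{U\in\CU:\ P(U)\text{ is good and }\Phi(P(U))\in b+S\bigr\}.
\end{equation}
Goodness does not involve $b$. For any given $\Phi$ and $U$, the second
condition in \eqref{code} holds with probability $|S|/q^s$. By
\eqref{Ssize},
\[
\EE\,|\C|\ge\bigl(1-O(1/\mu)\bigr)\rho|\CU| .
\]
Fix $\Phi$ and $b$ for which $|\C|$ is at least its expectation. This
proves (i).

\vspace{0.2cm} Step 3: The list sizes. \vspace{0.1cm}

Fix $Y\subseteq X$. A {\em candidate} is a member $U$ of $\C$ with
$Y\subseteq U$ and $|U\setminus Y|\le s$. Its {\em pattern} is the
multiset of the cells of the points of $U\setminus Y$.

For each pattern of size $k\le s$, fix a tuple $J\in\Gamma^s$ whose first
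$k$ entries list the pattern in nondecreasing order. For a candidate $U$
with this pattern, let $z(U)\in\FF^s$ consist of the labels of the points
of $U\setminus Y$, in an order matching $J$, followed by $s-k$ zeros.
Since $1+\ell(0)=1$,
\begin{equation}\label{extend}
P(U)=P(Y)\,E_J(z(U)),\qquad\text{and so}\qquad
F_{P(Y),J}(z(U))\in b+S .
\end{equation}
Labels are distinct within a cell. Hence different candidates with the
same pattern have different vectors $z(U)$.

We may assume that there is at least one candidate, and we fix one, say
$U_0$. The state $P(U_0)$ is good, so $P(Y)$ is tame by \eqref{extend}
and (G1). Let $\Gamma_0$ be the set of cells that meet $U_0\setminus Y$.
Then $|\Gamma_0|\le s$, and $P(Y)$ agrees with $P(U_0)$ outside
$\Gamma_0$. Call a pattern {\em regular} if it consists of $s$ distinct
cells, none of them in $\Gamma_0$.

We first count the candidates with irregular patterns. At most
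$s|\Gamma|^{s-1}$ patterns have size less than $s$. Among the patterns of
size $s$, at most $|\Gamma|^{s-1}$ have a repeated cell, and at most
$s|\Gamma|^{s-1}$ contain a cell of $\Gamma_0$. As $P(Y)$ is tame,
\eqref{extend} shows that each pattern has at most $C_0|S|$ candidates.
So the number of candidates with irregular patterns is at most
\begin{equation}\label{irregular}
(2s+1)(2\mu)^{s-1}C_0\,\rho\,(2N/\mu)^s=O(\rho N^s/\mu).
\end{equation}
This proves (iii).

Next, consider the $\vs$-extensions of $Y$ in $\C$ with regular patterns.
The tuple $J$ of such a pattern lies in $\CJ(\vs)$ and avoids $\Gamma_0$.
The set $b+S$ is a union of $h$ cosets of $H$. By \eqref{extend} and
Lemma~\ref{linear}(i) and (ii), the number of candidates with this
pattern is at most
\[
h\,Z_{P(Y),J}=h\,Z_{P(U_0),J}.
\]
We sum over $J$, and apply (G2) to $P(U_0)$ together with \eqref{Jsize}
and \eqref{Ssize}. The number of these extensions is at most
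\[
h\sum_{J\in\CJ(\vs)}Z_{P(U_0),J}\le(1+1/\mu)\,|S|\,|\CJ(\vs)|
\le\bigl(1+O(1/\mu)\bigr)\rho V(\vs).
\]
By \eqref{Vlow}, the quantity in \eqref{irregular} is
$O(\rho V(\vs)/\mu)$. Adding the two counts proves (ii), and completes
the proof of Theorem~\ref{select}.

\section{Further Consequences}\label{fur}

\subsection{Efficient construction}

The random choice in Section~\ref{con} is made from a small space, and
can be replaced by exhaustive search.

\begin{proposition}\label{efficient}
Fix $s$, $\gamma$ and $\lambda$. A description of a generalized packing
that meets the bound of Theorem~\ref{main} can be computed
deterministically in time polynomial in $N$. This code can be encoded and
list decoded in polynomial time.
\end{proposition}

\begin{proof}
We may assume that the bound is positive, so that the code is given by
\eqref{code}. In the proof of Theorem~\ref{main} we have
$\rho N^s\le\lambda s!\gamma^{-s}$ by \eqref{Vlow}. Hence $\mu$ and
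$|\Gamma|$ are bounded. The dimension of $R$ over $\FF$ depends only on
$s$, and $q\le N$. So there are polynomially many states and polynomially
many pairs $(\Phi,b)$, and (G1) and (G2) can be checked directly in
polynomial time.

Order the points of $X$. By dynamic programming, we count the subsets of
each initial segment of $X$ that have a given shape and a given state.
The table has polynomial size because $m\le1/\gamma$. Membership in
\eqref{code} depends only on shape and state, so the table gives $|\C|$
for every pair $(\Phi,b)$, and we keep the best pair. Step~3 applies to
every pair. Tracing back through the table turns any integer in
$I_{|\C|}$ into its own codeword. To list decode, we test the at most
$N^s$ ways of adding $s$ points to the received word.
\end{proof}

\subsection{The asymmetric channel}

Let $A^{\downarrow}_\lambda(n,s)$ be the largest size of a binary code of
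length $n$, with no weight constraint, in which each word can be obtained
from at most $\lambda$ codewords by changing at most $s$ ones to zeros.
For fixed $s$ and $\lambda$, unions of Varshamov's codes \cite{Varshamov}
have size $(1-o(1))\lambda2^n/n^s$. This is a factor $2^ss!$ below the
counting bound. For large $\lambda$, we reduce the gap to about $2^s$.

\begin{proposition}\label{zchannel}
There is a constant $C=C(s)$ such that, for $1\le\lambda\le\binom ns$,
\[
\bigl(1-C\lambda^{-1/(s+4)}\bigr)\,s!\,\frac{\lambda2^n}{n^s}
\le A^{\downarrow}_\lambda(n,s)\le2^s\,s!\,\frac{\lambda2^n}{n^s}.
\]
\end{proposition}

\begin{proof}
Let $\eta=2(s!+1)C_1\lambda^{-1/(s+4)}$, where $C_1=C_1(s,1)$. As before,
we may assume that $\eta\le1$. Apply Theorem~\ref{select} with $m=1$, the
family of all subsets of $X$, and $\rho=\lambda s!/((1+\eta)n^s)$. Then
$\rho n^s\ge\lambda/2$, so $(s!+1)\varepsilon\le\eta$. By (ii) and (iii),
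every list has size at most
\[
(1+\varepsilon)\frac{\rho n^s}{s!}+\varepsilon\rho n^s
\le(1+\eta)\frac{\rho n^s}{s!}=\lambda .
\]
By (i), the code has at least $(1-2\eta)\,s!\,\lambda2^n/n^s$ words.

For the upper bound, at most $\lambda$ codewords have weight at most $s$,
and Proposition~\ref{johnson} applies to each weight $w>s$. Hence
\[
A^{\downarrow}_\lambda(n,s)
\le\lambda\sum_{w=s}^{n}\frac{\binom nw}{\binom{n-w+s}{s}}
=\lambda\sum_{w=s}^{n}\frac{\binom{n+s}{w}}{\binom{n+s}{s}}
\le\frac{\lambda\,2^{n+s}\,s!}{n^s}.\qedhere
\]
\end{proof}

\subsection{Nonbinary codes}

A word of length $n$ and weight $w$ over $\{0,1,\ldots,g\}$ corresponds
to a $w$-subset of $I_n\times I_g$ whose points have distinct first
coordinates. Let $G_\lambda(n,g,w,t)$ be the largest number of such sets,
no $\lambda+1$ of which have $t$ points in common. These families are
the {\em group divisible packings} of index $\lambda$.

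\begin{proposition}\label{gdd}
There is a constant $C=C(s)$ such that, for all $g\ge1$, $s\le w\le n$
and $1\le\lambda\le g^s\binom{n-w+s}{s}$,
\[
\bigl(1-C\lambda^{-1/(s+4)}\bigr)
\frac{s!\,\lambda g^{w-s}}{n^s}\binom nw
\le G_\lambda(n,g,w,w-s)\le
\frac{\lambda g^{w-s}}{\binom{n-w+s}{s}}\binom nw .
\]
\end{proposition}

\begin{proof}
The upper bound follows by counting $(w-s)$-subsets, as in
Proposition~\ref{johnson}. For the lower bound, repeat the proof of
Theorem~\ref{main} with $m=1$, $X=I_n\times I_g$ and $V=(ng)^s/s!$,
taking $\CU$ to be the family of all $g^w\binom nw$ words of weight $w$.
\end{proof}

The ratio of these two bounds tends to one when $w=o(n)$ and
$\lambda\to\infty$, uniformly in the alphabet size.

\section{Conclusion}

For any fixed number $s$ of lost points, we have shown that a constant
list size is enough for MCWCs to come within $1-\varepsilon$ of the
Johnson type bound at all sublinear weights. In this setting, the factor
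$s!$ between the Graham--Sloane and Johnson bounds disappears.

Two questions are left open. The first is whether the same holds for
$\lambda=1$, when $s\ge2$ and $w=o(n)$. Our argument needs a large list
to absorb the irregular patterns and the singular linear systems. The
second is whether the factor $(1-p)^s$ in Corollary~\ref{tight} can be
removed at linear weights. It arises because a solution of the check
equations is counted even when it names a point that the received word
already contains.

\end{document}
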